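\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Centralizer}{\mathbf{C}}
\newcommand{\Normalizer}{\mathbf{N}}

\begin{document}

\title[Character sums over classes of $\pi$-elements]
{On character sums over the conjugacy classes\\ of $\pi$-elements in finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A conjecture of Schroeder, originating in a question of Robinson,
states that the values of a character of a finite group on the classes
of $\pi$-elements have a non-negative sum, for every set $\pi$ of
primes. We prove this for all monomial characters of all finite
groups, and we reduce the conjecture to a statement about non-linear
primitive characters. We prove it for all characters if the Sylow
subgroups for the primes outside $\pi$ are cyclic, or if the group is
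of simply connected Lie type in characteristic outside $\pi$. We also
show that the Weil characters of $\mathrm{PSU}_n(q)$ which were
proposed as possible counterexamples satisfy it for all $n$. The
general conjecture remains open.
\end{abstract}
\maketitle

\section{Introduction}

Given a finite group $G$ and a set of primes $\pi$, let $\Pi_{\pi,G}$
be the class function which takes the value $|\Centralizer_G(g)|$ at
each $\pi$-element $g$ and vanishes elsewhere. If $x_1,\ldots,x_k$
represent the conjugacy classes of $\pi$-elements and $\chi$ is a
character of $G$, then
\[
[\Pi_{\pi,G},\chi]=\chi(x_1)+\cdots+\chi(x_k),
\]
and this is a rational integer \cite[Theorem~A]{Schroeder}. For
$\chi=1_G$ it is the class number $k_\pi(G)$ studied by Mar\'oti and
Nguyen \cite{MN}. If $G$ is a $\pi$-group and $\chi$ is irreducible,
it is a row sum of the character table, which is non-negative by a
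theorem of Solomon \cite{Solomon}.

Robinson \cite[Section~8]{Robinson} raised the question whether
$\Pi_{\pi,G}$ is always a character, and Schroeder \cite{Schroeder}
conjectured that it is. They proved this independently when $G$ is
$\pi$-separable and when $\pi$ omits only one prime. For symmetric
groups it follows from an identity of Sundaram \cite{Sundaram}. We do
not settle the conjecture in full. Our aim is to go beyond the two
general cases just mentioned, which depend on the existence of
$\pi$-partial characters or of Brauer characters for $G$. The first
result puts no condition on $G$ or on $\pi$.

\begin{thm}
\label{induced}
Let $K$ be a subgroup of a finite group $G$ and let $\psi$ be a
character of $K$. Then $[\Pi_{\pi,G},\psi^G]\geq 0$ in each of the
following cases.
\begin{enumerate}
\item[\textup{(1)}] $K/\ker\psi$ has a normal Hall $\pi$-subgroup.
\item[\textup{(2)}] $K$ is $\pi$-separable.
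\item[\textup{(3)}] At most one prime divisor of $|K|$ lies outside $\pi$.
\end{enumerate}
In particular $[\Pi_{\pi,G},\chi]\geq 0$ for every monomial character
$\chi$ of $G$, and $\Pi_{\pi,G}$ restricts to a character of every
solvable subgroup of $G$.
\end{thm}

Taking $K=G$ in (2) and (3) gives back the results of Robinson and
Schroeder. The proof leads to a twisted form of the sum above. If $x$
is an automorphism of $K$, or an element normalizing $K$ in a larger
group, we put
\[
s_\pi(K,x,\psi)=\sum_g\psi(g),
\]
where $g$ runs over representatives of the $x$-invariant classes of
$\pi$-elements of $K$. Thus $[\Pi_{\pi,G},\chi]=s_\pi(G,1,\chi)$.

\begin{thm}
\label{reduction}
The following statements are equivalent.
\begin{enumerate}
\item[\textup{(1)}] $\Pi_{\pi,G}$ is a character for all finite groups
$G$ and all $\pi$.
\item[\textup{(2)}] $s_\pi(K,x,\psi)\geq 0$ for all finite groups $K$,
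all automorphisms $x$ of $K$, all $\pi$, and all non-linear primitive
irreducible characters $\psi$ of $K$.
\end{enumerate}
\end{thm}

Next we give two classes of groups for which the conjecture holds for
every character. In neither of them is there a bound on the number of
primes omitted from $\pi$.

\begin{thm}
\label{classes}
The class function $\Pi_{\pi,G}$ is a character in each of the
following cases.
\begin{enumerate}
\item[\textup{(1)}] $G$ has cyclic Sylow $\ell$-subgroups for every
prime $\ell\notin\pi$.
\item[\textup{(2)}] $G=\mathbf{G}^F$, where $\mathbf{G}$ is a connected
reductive group in characteristic $p\notin\pi$ with simply connected
derived subgroup and $F$ is a Steinberg endomorphism.
\end{enumerate}
\end{thm}

Among the irreducible characters of non-abelian simple groups, the
only ones with row sum $0$ are the Weil characters of degree
$(q^n-q)/(q+1)$ of $\mathrm{PSU}_n(q)$ with $n\geq 3$ coprime to
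$2(q+1)$; see \cite{HSTZ,HZ}. For this reason Schroeder proposed them
as the place to look for a counterexample, and he excluded the case
$n=3$ \cite[Theorem~B]{Schroeder}. Our last result excludes all of
them, and identifies the sets $\pi$ for which the sum vanishes.

\begin{thm}
\label{weil}
Let $q$ be a prime power, let $n\geq 3$ be coprime to $2(q+1)$, and let
$\chi$ be the Weil character of degree $(q^n-q)/(q+1)$ of
$S=\mathrm{PSU}_n(q)$. Then $[\Pi_{\pi,S},\chi]\geq 0$ for every set of
primes $\pi$. Equality holds if and only if $q^j+1$ is a $\pi$-number
for every odd $j\leq n$.
\end{thm}

The idea we take from \cite{MN}, where it is credited to Robinson, is
to split an element into commuting parts of coprime orders and to sum
over one part inside the centralizer of the other. Here it is applied
to both members of a commuting pair, and the summands are character
values. None of the proofs uses the classification of finite simple
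groups.

\section{Proofs of Theorems \ref{induced} and \ref{reduction}}

We write $g_\pi$ and $g_{\pi'}$ for the $\pi$-part and the $\pi'$-part
of an element $g$, and $K_\pi$ for the set of $\pi$-elements of a group
$K$. An automorphism $x$ of $K$ is regarded as an element of
$K\rtimes\langle x\rangle$.

Suppose that $x$ normalizes $K$. An element $g\in K$ commutes with
exactly $|\Centralizer_K(g)|$ elements of the coset $Kx$ if its class
is $x$-invariant, and with none otherwise. Hence
\begin{equation}
\label{pairs}
|K|\,s_\pi(K,x,\psi)=\sum_{y\in Kx}\ \sum_{g\in\Centralizer_K(y)_\pi}\psi(g).
\end{equation}

We begin by showing that twisted sums behave well under induction. For
a subgroup $K$ and an element $x$ of a finite group, let
$K(x)=\bigcap_i K^{x^i}$ be the largest subgroup of $K$ normalized by
$x$. Restrictions of $\psi$ are again denoted by $\psi$.

\begin{prop}
\label{core}
Let $G$ be a normal subgroup of a finite group $L$, let $\sigma\in L$,
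and let $\psi$ be a character of a subgroup $K$ of $G$. Then
\[
s_\pi(G,\sigma,\psi^G)=\frac{1}{|K|}\sum_{x\in G\sigma}s_\pi(K(x),x,\psi).
\]
\end{prop}

\begin{proof}
For $g\in G$ put $w(g)=|\Centralizer_L(g)\cap G\sigma|$ if $g$ is a
$\pi$-element, and $w(g)=0$ otherwise. This is a class function on $G$.
By \eqref{pairs} and Frobenius reciprocity,
\[
s_\pi(G,\sigma,\psi^G)=\frac{1}{|G|}\sum_{g\in G}w(g)\psi^G(g)
=\frac{1}{|K|}\sum_{g\in K}w(g)\psi(g)
=\frac{1}{|K|}\sum_{y\in G\sigma}f(y),
\]
where $f(y)$ is the sum of $\psi$ over $\Centralizer_K(y)_\pi$.

Let $x\in G\sigma$ and $y\in K(x)x$. Then $y$ normalizes $K(x)$, so
$K(x)\leq K(y)$. It follows that $x\in K(y)y$, and by symmetry
$K(x)=K(y)$. Therefore the cosets $K(x)x$ form a partition of
$G\sigma$, and $s_\pi(K(y),y,\psi)$ is constant as $y$ runs over one of
them. Moreover $\Centralizer_K(y)=\Centralizer_{K(y)}(y)$. So
\eqref{pairs}, applied to $K(x)$, gives
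\[
\sum_{y\in K(x)x}f(y)=|K(x)|\,s_\pi(K(x),x,\psi)
=\sum_{y\in K(x)x}s_\pi(K(y),y,\psi).
\]
Summing over the partition completes the proof.
\end{proof}

The next proposition is where the splitting of elements enters. Its
first step is a twisted version of an identity in
\cite[Section~8]{Robinson}. Note that nothing is assumed about the
kernel of $\psi$.

\begin{prop}
\label{swap}
Let $\psi$ be a character of $K$ such that $K/\ker\psi$ has a normal
Hall $\pi$-subgroup. Then $s_\pi(K,x,\psi)\geq 0$ whenever $x$
normalizes $K$.
\end{prop}

\begin{proof}
Put $L=K\langle x\rangle$ and $M=\bigcap_i(\ker\psi)^{x^i}$. Then $M$
is normal in $L$, and $K/M$ embeds in a direct power of $K/\ker\psi$.
Hence in every subgroup of $K/M$ the $\pi$-elements form a subgroup.

Consider the commuting pairs $(g,y)$ with $g\in K_\pi$ and $y\in Kx$.
The map $(g,y)\mapsto(y_\pi,\,g\,y_{\pi'})$ sends them bijectively onto
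the commuting pairs $(u,h)$ in which $u$ is a $\pi$-element of $Kx_\pi$
and $h\in Kx_{\pi'}$. Indeed $h_\pi\in K$ for every $h\in Kx_{\pi'}$,
and the inverse map is $(u,h)\mapsto(h_\pi,\,u\,h_{\pi'})$. Thus
\eqref{pairs} becomes
\[
|K|\,s_\pi(K,x,\psi)=\sum_{u}\ \sum_{h\in\Centralizer_L(u)\cap Kx_{\pi'}}\psi(h_\pi).
\]
We show that each inner sum is non-negative.

Fix $u$ and put $D=\Centralizer_K(u)$. We may assume that
$\Centralizer_L(u)\cap Kx_{\pi'}$ is not empty, so that it is a coset
$Dv$. If $h\in Dv$ then $h_\pi\in D$ and $h_{\pi'}\in Dv$. Use bars for
images in $L/M$. The value $\psi(h_\pi)$ depends only on $\bar h$, and
all fibres of the map $Dv\to\bar D\bar v$ have size $|D\cap M|$. The
elements of $\bar D\bar v$ with a given $\pi'$-part $c\in\bar D\bar v$
are the products $ac$ with $a\in\Centralizer_{\bar D}(c)_\pi$.
Consequently
\[
\sum_{h\in Dv}\psi(h_\pi)=|D\cap M|\sum_c\ \sum_{a\in\Centralizer_{\bar D}(c)_\pi}\psi(a),
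\]
where $c$ runs over the $\pi'$-elements of $\bar D\bar v$. Each set
$\Centralizer_{\bar D}(c)_\pi$ is a subgroup of $K/M$, and the sum of a
character over a subgroup is non-negative.
\end{proof}

For the other two cases of Theorem~\ref{induced} we use the irreducible
Brauer characters and the irreducible $\pi$-partial characters, through
the following property.

\begin{prop}[Brauer and Isaacs; Chapter 2 of \cite{Navarro} and Chapter 3 of \cite{Isaacs}]
\label{basis}
Suppose that $K$ is $\pi$-separable, or that exactly one prime divisor
of $|K|$ lies outside $\pi$. Then the space of class functions on
$K_\pi$ has a basis $B$ which is permuted by $\mathrm{Aut}(K)$, and
such that $\psi\varphi$ is a non-negative integer combination of $B$
for every $\varphi\in B$ and every character $\psi$ of $K$.
\end{prop}

When $x=1$, the consequence below is the result of Robinson and
Schroeder quoted in the introduction.

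\begin{prop}
\label{trace}
Under the hypothesis of Proposition~\ref{basis} we have
$s_\pi(K,x,\psi)\geq 0$ for every character $\psi$ of $K$ and every $x$
normalizing $K$.
\end{prop}

\begin{proof}
Consider the linear map which sends a class function $f$ on $K_\pi$ to
the function $g\mapsto\psi(g)f(g^x)$. Computed in the basis of
characteristic functions of classes, its trace is $s_\pi(K,x,\psi)$.
Its matrix in the basis $B$ has non-negative entries.
\end{proof}

Theorem~\ref{induced} now follows quickly. Each of its three hypotheses
passes from $K$ and $\psi$ to any subgroup of $K$ and the restriction
of $\psi$. So $s_\pi(K(x),x,\psi)\geq 0$ for all $x\in G$, by
Proposition~\ref{swap} or Proposition~\ref{trace}. Then
Proposition~\ref{core} with $\sigma=1$ gives
$[\Pi_{\pi,G},\psi^G]\geq 0$. The last sentence of the theorem is case
(1) with $\psi$ linear, together with case (2) and Frobenius
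reciprocity.

It remains to prove Theorem~\ref{reduction}. Assume (2). We show by
induction on $|K|$ that $s_\pi(K,x,\psi)\geq 0$ for all $x$ and all
characters $\psi$; the case $x=1$ is then (1). We may assume that
$\psi$ is irreducible. If $\psi$ is linear we use
Proposition~\ref{swap}, and if it is non-linear and primitive we use
(2). Otherwise $\psi$ is induced from a proper subgroup, and
Proposition~\ref{core} expresses $s_\pi(K,x,\psi)$ as a positive
combination of sums which are non-negative by induction.

Conversely assume (1). Let $\psi$ be a character of $K$ and let $x$ be
an automorphism of $K$ of order $m$. We may suppose that $m>1$. Choose
a prime $r\equiv 1\pmod m$ not dividing $|K|$ and an element
$\omega\in\mathbb{F}_r^\times$ of order $m$. Adding $r$ to $\pi$ does
not change $K_\pi$, so we may suppose that $r\in\pi$. Let $x$ act on
$N=\mathbb{F}_r^{m-1}$ as
$\mathrm{diag}(\omega,\omega^2,\ldots,\omega^{m-1})$, and let $\theta$
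be a linear character of $N$ which is non-trivial on each coordinate
axis. Put $G=(N\times K)\rtimes\langle x\rangle$. Applying
Proposition~\ref{core} to the normal subgroup $N\times K$, we obtain
\[
0\leq[\Pi_{\pi,G},(\theta\times\psi)^G]
=\sum_{i=0}^{m-1}s_\pi(N,x^i,\theta)\,s_\pi(K,x^i,\psi).
\]
Here $s_\pi(N,x^i,\theta)$ is the sum of $\theta$ over
$\Centralizer_N(x^i)$. If $i$ is not coprime to $m$, this subgroup
contains a coordinate axis and the sum is $0$. If $i$ is coprime to $m$,
the sum is $1$, and $x^i$ fixes the same classes of $K$ as $x$ does.
Hence the right-hand side is a positive multiple of $s_\pi(K,x,\psi)$,
which proves (2).

\section{Proof of Theorem \ref{classes}}

In case (1) we shall write $\Pi_{\pi,G}$ as a sum of characters induced
from linear characters of centralizers, one for each conjugacy class of
$G$. Sundaram's identity \cite{Sundaram} for symmetric groups has the
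same shape. We need two classical facts.

\begin{prop}[Burnside; Theorems 7.1.5 and 7.2.1 of \cite{KS}]
\label{Burnside}
Let $P$ be an abelian Sylow $\ell$-subgroup of a finite group $G$.
Elements of $P$ which are conjugate in $G$ are conjugate in
$\Normalizer_G(P)$. If $\Normalizer_G(P)=\Centralizer_G(P)$, then $G$
has a normal $\ell$-complement.
\end{prop}

The linear characters come from the following construction.

\begin{prop}
\label{pairing}
Suppose that $G$ has a non-trivial cyclic Sylow $\ell$-subgroup. Then
there is a complex-valued function $\beta_\ell$ on the commuting pairs
of $\ell$-elements of $G$, invariant under simultaneous conjugation,
with the following properties.
\begin{enumerate}
\item[\textup{(1)}] For every $\ell$-element $y$, the map
$g\mapsto\beta_\ell(y,g_\ell)$ is a linear character of
$\Centralizer_G(y)$.
\item[\textup{(2)}] If $y$ and $z$ are commuting $\ell$-elements and
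$z\neq 1$, then $\sum_{v\in\langle z\rangle}\beta_\ell(yv,z)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Identify a Sylow $\ell$-subgroup $P$ with the additive group of
$\mathbb{Z}/\ell^a\mathbb{Z}$, and let $\Omega$ be the subgroup of
order $\ell-1$ in the group of units of this ring. The $\ell'$-group
$\Normalizer_G(P)/\Centralizer_G(P)$ acts on $P$ through multiplication
by elements of $\Omega$. Every $y\in P$ has a unique expansion
$y=\sum_{i=0}^{a-1}d_i\ell^i$ with $d_i\in\Omega\cup\{0\}$. Put
\[
y^*=\sum_{i=0}^{a-1}d_i^{-1}\ell^{\,a-1-i},
\]
where $0^{-1}$ is read as $0$. Fix a primitive complex $\ell^a$-th root
of unity $\xi$, and set $\beta_\ell(y,z)=\xi^{y^*z}$ for $y,z\in P$.

For $w\in\Omega$ we have $(wy)^*=w^{-1}y^*$, and so
$\beta_\ell(wy,wz)=\beta_\ell(y,z)$. Two commuting $\ell$-elements of
$G$ generate a cyclic group, which is conjugate to a subgroup of $P$.
By Proposition~\ref{Burnside}, applied to a generator of that group,
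two pairs in $P$ which are conjugate in $G$ are conjugate in
$\Normalizer_G(P)$. Thus $\beta_\ell$ extends uniquely to an invariant
function on all commuting pairs of $\ell$-elements, and in proving (1)
and (2) we may assume that $y$ and $z$ lie in $P$.

If $y$ is the identity then $y^*=0$ and (1) is clear. Otherwise put
$C=\Centralizer_G(y)$. No element of $\Omega$ other than $1$ fixes $y$,
so $\Normalizer_C(P)=\Centralizer_C(P)$ and $C$ has a normal
$\ell$-complement $R$. For $g\in C$, the element $g_\ell$ is conjugate
in $C$ to an element $z$ of $P$, and $gR=zR$ because $C/R$ is an
abelian $\ell$-group. So $g\mapsto\beta_\ell(y,g_\ell)$ is the
inflation of the character $z\mapsto\xi^{y^*z}$ of $P\cong C/R$. This
proves (1).

For (2) let $z$ have order $\ell^j>1$. As an element runs through the
coset of $\langle z\rangle$ containing $y$, its digits
$d_0,\ldots,d_{a-j-1}$ stay fixed while $d_{a-j},\ldots,d_{a-1}$ take
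all possible values. Hence its image under $*$ runs through all
residues modulo $\ell^j$ exactly once. Since $\xi^z$ is a primitive
$\ell^j$-th root of unity, the sum in (2) vanishes.
\end{proof}

Suppose now that $G$ is as in part (1) of Theorem~\ref{classes}. For
commuting elements $x$ and $g$ of $G$ put
\[
\zeta_x(g)=\prod_\ell\beta_\ell(x_\ell,g_\ell),
\]
the product being taken over the prime divisors of $|G|$ outside $\pi$.
By Proposition~\ref{pairing}(1), $\zeta_x$ is a linear character of
$\Centralizer_G(x)$. Let $\Theta$ be the sum of the characters
$(\zeta_x)^G$, where $x$ runs over representatives of all conjugacy
classes of $G$. The functions $\beta_\ell$ are invariant under
conjugation, so the formula for induced characters gives
\[
\Theta(g)=\sum_{x\in\Centralizer_G(g)}\zeta_x(g).
\]

If $g$ is a $\pi$-element then every summand is $1$, and
$\Theta(g)=|\Centralizer_G(g)|$. If not, choose $\ell\notin\pi$ with
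$z=g_\ell\neq 1$. Then $z$ is central in $\Centralizer_G(g)$.
Multiplying $x$ by $v\in\langle z\rangle$ replaces $x_\ell$ by
$x_\ell v$ and leaves $x_{\ell'}$ unchanged. By
Proposition~\ref{pairing}(2), the sum of $\zeta_x(g)$ over each coset
of $\langle z\rangle$ is $0$. Hence $\Theta=\Pi_{\pi,G}$, and part (1)
is proved.

Part (2) is a short consequence of standard facts on maximal tori.

\begin{prop}[Steinberg; Theorem 14.16 and Section 25 of \cite{MT}]
\label{Steinberg}
Let $\mathbf{G}$ be a connected reductive group with Weyl group $W$ and
Steinberg endomorphism $F$. The $\mathbf{G}^F$-classes of $F$-stable
maximal tori correspond bijectively to the $F$-conjugacy classes of
$W$. If $\mathbf{T}$ corresponds to $w$, then
$|\Normalizer_{\mathbf{G}}(\mathbf{T})^F:\mathbf{T}^F|$ is the order of
the $F$-centralizer of $w$. If the derived subgroup of $\mathbf{G}$ is
simply connected, then centralizers of semisimple elements are
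connected and reductive.
\end{prop}

By the class equation for $F$-conjugacy in $W$, the first two
statements show that the orders $|\mathbf{T}^F|$ of all the $F$-stable
maximal tori of a connected reductive group add up to $|\mathbf{G}^F|$.

Let $G=\mathbf{G}^F$ be as in part (2), and let $g$ be a $\pi$-element
of $G$. Then $g$ is semisimple, and the maximal tori of $\mathbf{G}$
containing $g$ are the maximal tori of the connected reductive group
$\Centralizer_{\mathbf{G}}(g)$. So $|\Centralizer_G(g)|$ is the sum of
$|\mathbf{T}^F|$ over the $F$-stable maximal tori containing $g$. For
every character $\chi$ of $G$ it follows that
\[
[\Pi_{\pi,G},\chi]=\frac{1}{|G|}\sum_{\mathbf{T}}|\mathbf{T}^F|
\sum_{g\in(\mathbf{T}^F)_\pi}\chi(g).
\]
This is non-negative because each $(\mathbf{T}^F)_\pi$ is a subgroup.
The proof of Theorem~\ref{classes} is complete.

\section{Proof of Theorem \ref{weil}}

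Let $q$ be a power of the prime $p$. For $g\in\mathrm{GU}_n(q)$ let
$d(g)$ be the dimension of the fixed space of $g$ on
$\mathbb{F}_{q^2}^n$. Let $Z$ be the group of scalar matrices in
$\mathrm{GU}_n(q)$, which has order $q+1$. We use the following
descriptions of the classes and of the Weil character.

\begin{prop}[Wall; \cite{Wall}]
\label{Wall}
Let $\Phi$ be the set of orbits of the map $a\mapsto a^{-q}$ on
$\overline{\mathbb{F}}_q^{\,\times}$. The conjugacy classes of
$\mathrm{GU}_n(q)$ correspond bijectively to the partition-valued
functions $\lambda$ on $\Phi$ with $\sum_\phi|\phi|\,|\lambda(\phi)|=n$.
The parts of $\lambda(\phi)$ are the sizes of the Jordan blocks for
each eigenvalue in $\phi$.
\end{prop}

\begin{prop}[Tiep and Zalesskii; Section 4 of \cite{TZ}]
\label{TZ}
For odd $n\geq 3$, the Weil character of $\mathrm{SU}_n(q)$ of degree
$(q^n-q)/(q+1)$ is given by
\[
\chi(g)=-\frac{1}{q+1}\sum_{z\in Z}(-q)^{d(zg)}.
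\]
\end{prop}

Put $N_j=q^j-(-1)^j$ and let $M_j$ be the $\pi$-part of $N_j$. Let
$t=N_1/M_1$ be the $\pi'$-part of $q+1$. Since $q+1$ divides every
$N_j$, we have
\begin{equation}
\label{NM}
N_j\geq tM_j\qquad\text{for all }j\geq 1.
\end{equation}
Define power series $A=\sum A_nX^n$ and $B=\sum B_nX^n$ with constant
term $1$ by
\[
A_n=(-1)^n\sum_g(-q)^{d(g)},\qquad B_n=k_\pi(\mathrm{GU}_n(q)),
\]
where $g$ runs over representatives of the classes of $\pi$-elements of
$\mathrm{GU}_n(q)$. Let $J(m)$ be the set of all divisors of $m$ if
$p\in\pi$, and let $J(m)=\{m\}$ if $p\notin\pi$.

\begin{prop}
\label{series}
We have $\log A=\sum_{m\geq1}a_mX^m$ and $\log B=\sum_{m\geq1}b_mX^m$,
where
\[
b_m=\sum_{j\in J(m)}\frac{M_j}{j},\qquad
a_m=(-1)^m\sum_{j\in J(m)}\frac{M_j+(-1)^jN_j}{j}.
\]
Moreover, if $n$, $S$ and $\chi$ are as in Theorem~\ref{weil}, then
\[
(q+1)[\Pi_{\pi,S},\chi]=A_n-(t-1)B_n.
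\]
\end{prop}

\begin{proof}
Let $\Phi_\pi$ be the set of orbits in $\Phi$ consisting of
$\pi$-elements. The $j$-th iterate of $a\mapsto a^{-q}$ fixes exactly
$M_j$ of the $\pi$-elements of $\overline{\mathbb{F}}_q^{\,\times}$, so
\[
\prod_{\phi\in\Phi_\pi}(1-X^{|\phi|})^{-1}=\exp\sum_{j\geq1}\frac{M_jX^j}{j}.
\]
Let $I$ be the set of all positive integers if $p\in\pi$, and let
$I=\{1\}$ otherwise. A class consists of $\pi$-elements if and only if
its function $\lambda$ is supported on $\Phi_\pi$ and has all its parts
in $I$. Therefore
\[
B(X)=\prod_{i\in I}\prod_{\phi\in\Phi_\pi}(1-X^{i|\phi|})^{-1}
=\exp\sum_{i\in I}\sum_{j\geq1}\frac{M_jX^{ij}}{j},
\]
which gives $b_m$. Since $d(g)$ is the number of parts of
$\lambda(\{1\})$, we also have
\[
A(-X)=B(X)\prod_{i\in I}\frac{1-X^i}{1+qX^i}
=B(X)\exp\sum_{i\in I}\sum_{j\geq1}\frac{(-q)^j-1}{j}X^{ij}.
\]
As $(-q)^j-1=(-1)^jN_j$, this gives $a_m$.

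For the last statement, note that $S=\mathrm{SU}_n(q)$ and
$\mathrm{GU}_n(q)=S\times Z$, because $n$ is coprime to $q+1$. In
particular $B_n=M_1k_\pi(S)$. Sum the formula of Proposition~\ref{TZ}
over the classes of $\pi$-elements $g$ of $S$. The terms with
$z\in Z_\pi$ contribute $A_n$ to $(q+1)[\Pi_{\pi,S},\chi]$. If
$z\notin Z_\pi$ then $d(zg)=0$, since the eigenvalues of $g$ are
$\pi$-elements. These terms contribute
$-(q+1-M_1)k_\pi(S)=-(t-1)B_n$.
\end{proof}

We can now prove Theorem~\ref{weil}. We shall use the identity
\begin{equation}
\label{pairup}
\frac{N_{2j}}{2j}-\frac{N_j}{j}=\frac{N_j(q^j-3)}{2j}\qquad(j\text{ odd}),
\end{equation}
whose right-hand side is non-negative unless $q=2$ and $j=1$.

Suppose first that $t=1$, so that $(q+1)[\Pi_{\pi,S},\chi]=A_n$. For odd
$m$ we have $a_m=\sum_{j\in J(m)}(N_j-M_j)/j\geq 0$. For even $m$, the
term of $a_m$ with $j=1$, if present, is $M_1-N_1=0$. By
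\eqref{pairup}, the term belonging to any other odd $j$ is outweighed
by the term belonging to $2j$. So $a_m\geq 0$ for all $m$, and
$a_2=(M_2+N_2)/2>0$. Hence $A_n\geq 0$.

Every partition of the odd number $n$ has an odd part, and every odd
$m\leq n$ is a part of the partition $(m,2,\ldots,2)$ of $n$. Thus
$A_n=0$ if and only if $a_m=0$ for all odd $m\leq n$. This means that
$M_j=N_j$ for all odd $j\leq n$, which is the condition in the theorem.

From now on let $t\geq 2$. Then $q+1$ is not a $\pi$-number, and we
must show that $A_n>(t-1)B_n$. For power series $U$ and $V$ with
non-negative coefficients, write $U\succeq V$ if $U_k\geq V_k$ for all
$k$ and $U_k\geq(t-1)V_k$ for all odd $k$. This relation is preserved
by sums and products, and hence by exponentiation of series without
constant term.

By \eqref{NM} we have $a_m\geq(t-1)b_m$ for odd $m$. For even $m$,
\[
a_m-b_m=\sum_{j\in J(m)}\frac{(-1)^jN_j}{j},
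\]
and by \eqref{pairup} this is non-negative unless $q=2$ and $2\in\pi$.
Leave that case aside for the moment. Then $\log A\succeq\log B$. Expand
$A_n$ and $B_n$ as sums over the partitions of $n$, in terms of the
$a_m$ and the $b_m$. Each term of $A_n$ is at least $t-1$ times the
corresponding term of $B_n$. If $t\geq 3$, the inequality is strict for
the partition $(1,\ldots,1)$. If $t=2$, then $q\equiv 1\pmod 4$, so
$a_2>b_2$ and it is strict for $(2,\ldots,2,1)$. So $A_n>(t-1)B_n$.

Finally let $q=2$ and $2\in\pi$. Then $t=3$, $n\geq 5$ and
$M_1=M_2=M_3=1$. We find
\[
(a_1,a_2,a_3)=\left(2,0,\tfrac{14}{3}\right),\qquad
(b_1,b_2,b_3)=\left(1,\tfrac32,\tfrac43\right).
\]
Let $m\geq 4$ be even. The divisors $1$ and $2$ of $m$ contribute
$-3/2$ to $a_m-b_m$. If $4$ divides $m$, the divisor $4$ contributes
$15/4$, and so $a_m-b_m\geq 9/4$. Otherwise $m/2\geq 3$ is odd, and
\eqref{pairup} with $j=m/2$ shows that $a_m\geq b_m$. Therefore
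\[
\log A-\left(2X+2X^3+\tfrac94X^4\right)\ \succeq\
\log B-\left(X+\tfrac32X^2\right).
\]
Furthermore, every coefficient of $\exp(\frac32X^2)$ is at most the
corresponding coefficient of $(1+\frac32X^2)\exp(\frac94X^4)$. All the
factors involved have constant term $1$. So it is enough to show that
\[
\exp(2X+2X^3)\ \succeq\ \left(1+\tfrac32X^2\right)\exp(X),
\]
and that the coefficient of $X^n$ on the left is more than twice the
one on the right. After multiplication by $k!$, the coefficient of
$X^k$ is at least $2^k+2^{k-2}k(k-1)(k-2)$ on the left and equals
$1+\frac32k(k-1)$ on the right. For $k=0,1,2,3$ these numbers are
$1,2,4,20$ and $1,1,4,10$ respectively. For $k\geq 4$ the first is more
than twice the second. Hence $A_n>2B_n$, and Theorem~\ref{weil} is
proved.

\begin{thebibliography}{99}

\bibitem{HSTZ} G. Heide, J. Saxl, P. H. Tiep and A. E. Zalesski,
Conjugacy action, induced representations and the Steinberg square for
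simple groups of Lie type, \emph{Proc. Lond. Math. Soc.} \textbf{106}
(2013), 908--930.

\bibitem{HZ} G. Heide and A. E. Zalesski, Passman's problem on adjoint
representations, in \emph{Groups, Rings and Algebras}, Contemp. Math.
\textbf{420}, Amer. Math. Soc., 2006, 163--176.

\bibitem{Isaacs} I. M. Isaacs, \emph{Characters of Solvable Groups},
Graduate Studies in Mathematics \textbf{189}, Amer. Math. Soc., 2018.

\bibitem{KS} H. Kurzweil and B. Stellmacher, \emph{The Theory of Finite
Groups. An Introduction}, Springer, 2004.

\bibitem{MT} G. Malle and D. Testerman, \emph{Linear Algebraic Groups
and Finite Groups of Lie Type}, Cambridge University Press, 2011.

\bibitem{MN} A. Mar\'oti and H. N. Nguyen, On the number of conjugacy
classes of $\pi$-elements in finite groups, \emph{Arch. Math.}
\textbf{102} (2014), 101--108.

\bibitem{Navarro} G. Navarro, \emph{Characters and Blocks of Finite
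Groups}, Cambridge University Press, 1998.

\bibitem{Robinson} G. R. Robinson, A generalized character related to
the $p$-local structure and representation theory of a finite group,
arXiv:2505.03976.

\bibitem{Schroeder} C. A. Schroeder, Refining invariants of finite
groups with class functions, arXiv:2609.26464.

\bibitem{Solomon} L. Solomon, On the sum of the elements in the
character table of a finite group, \emph{Proc. Amer. Math. Soc.}
\textbf{12} (1961), 962--963.

\bibitem{Sundaram} S. Sundaram, Prime power variations of higher
$Lie_n$ modules, \emph{J. Combin. Theory Ser. A} \textbf{184} (2021),
105512.

\bibitem{TZ} P. H. Tiep and A. E. Zalesskii, Some characterizations of
the Weil representations of the symplectic and unitary groups,
\emph{J. Algebra} \textbf{192} (1997), 130--165.

\bibitem{Wall} G. E. Wall, On the conjugacy classes in the unitary,
symplectic and orthogonal groups, \emph{J. Austral. Math. Soc.}
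\textbf{3} (1963), 1--62.

\end{thebibliography}

\end{document}
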